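\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}

\title{Hamilton cycles in bi-Cayley graphs\\ over abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{bi-Cayley} over a group $A$ if $A$ acts on it semiregularly with two vertex-orbits. Bonvicini, Pisanski and \v Zitnik proved that the connected generalized rose window graphs, a family of quartic bi-Cayley graphs over cyclic groups, are hamiltonian. They conjectured that the only connected regular bi-Cayley graphs over cyclic groups without a Hamilton cycle are $K_2$ and the generalized Petersen graphs $G(m,2)$ with $m\equiv5\pmod 6$. We prove that this list is complete over all finite abelian groups. Regularity may be replaced by the condition that each orbit induces a graph of valence at least two. It follows that every connected Cayley graph with at least three vertices on a group with an abelian subgroup of index two is hamiltonian.

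\medskip\noindent
\textbf{Math Subj Class (2020)}: 05C45, 05C25, 05E18.
\end{abstract}

\section{Introduction}

Suppose that a finite group $A$ of automorphisms of a graph $G$ is semiregular and has two orbits on the vertices. Then $G$ is a \emph{bi-Cayley graph} over $A$. The subgraphs induced by the orbits are its \emph{rims}, and the other edges are its \emph{spokes}. The regular bi-Cayley graphs over cyclic groups are the \emph{bicirculants}. Among them are the generalized Petersen graphs, the $I$-graphs and the Cayley graphs on dihedral groups.

Alspach \cite{Al83} determined the hamiltonian generalized Petersen graphs, and Bonvicini and Pisanski \cite{BP} did the same for $I$-graphs. Bonvicini, Pisanski and \v Zitnik \cite{BPZ1} then found a Hamilton cycle in every connected generalized rose window graph, that is, in every connected quartic bicirculant with two spokes at each vertex. They proposed the following.

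\begin{conjecture}[\cite{BPZ1}]\label{conj}
A connected bicirculant without a Hamilton cycle is either $K_2$ or a generalized Petersen graph $G(m,2)$ with $m\equiv5\pmod6$.
\end{conjecture}

The same authors verified the conjecture for at most two spokes per vertex in \cite{BPZ2}. In \cite{BPZ3} they verified it for three spokes and reduced it to bicirculants with edgeless rims, which are Cayley graphs on dihedral groups. Such Cayley graphs were known to be hamiltonian in the cubic case \cite{AZ} and when the order is divisible by four \cite{ACD}. Chen, Ou, Qin, Xia and Yuan \cite{COQXY} have now settled all generalized dihedral groups. Conjecture~\ref{conj} therefore follows by combining the preprints \cite{BPZ3} and \cite{COQXY}.

For non-cyclic abelian groups, these results cover the graphs whose two rims have the same connection set. We treat arbitrary rims over arbitrary abelian groups, and we also weaken regularity.

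\begin{theorem}\label{main}
Let $G$ be a connected bi-Cayley graph over a finite abelian group. Assume that $G$ is regular, or that both rims have valence at least two. Then $G$ is hamiltonian, unless it is $K_2$ or $G(m,2)$ with $m\equiv5\pmod6$.
\end{theorem}

Some assumption on the rims is necessary; see Section~\ref{sec:concl}. The theorem has the following consequence for Lov\'asz's problem on vertex-transitive graphs.

\begin{corollary}\label{cor}
Let $G$ be a connected graph with at least three vertices.
\begin{enumerate}
\item[(i)] If $G$ is a Cayley graph on a finite group with an abelian subgroup of index two, then $G$ is hamiltonian.
\item[(ii)] If $G$ is vertex-transitive and bi-Cayley over a finite abelian group, then $G$ is hamiltonian or it is the Petersen graph.
\end{enumerate}
\end{corollary}

In (i), the elements outside the abelian subgroup may act on it by any automorphism of order at most two. Generalized dihedral groups are the split extensions in which this automorphism is inversion.

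Section~\ref{sec:prop} fixes notation and states the results we quote. Section~\ref{sec:I} deals with the analogues of $I$-graphs over non-cyclic groups. There we start from the 2-factor formed by the two rims and merge its cycles by switching along 8-cycles. In Section~\ref{sec:main} we prove Theorem~\ref{main}. When there are at least two spokes per vertex, we start from Hamilton cycles in the components of the graph of spokes, and absorb these components one or two at a time. Several constructions there are adapted from \cite{BPZ2,BPZ3}, as indicated where they occur, but we do not use the theorems of \cite{BPZ1,BPZ2,BPZ3}. The appendix proves the special case of \cite{COQXY} that we need, so that Theorem~\ref{main} depends on journal publications only.

\section{Bi-Cayley graphs and their properties}\label{sec:prop}

Let $A$ be a finite abelian group, and let $R,S,T\subseteq A$ satisfy $R=-R$, $T=-T$, $0\notin R\cup T$ and $0\in S$. The graph $B(A;R,S,T)$ has \emph{outer} vertices $u_x$ and \emph{inner} vertices $v_x$, for $x\in A$. Its edges are
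\begin{itemize}
\item the \emph{outer edges} $u_xu_{x+a}$ of \emph{type} $a\in R$,
\item the \emph{inner edges} $v_xv_{x+b}$ of type $b\in T$,
\item the \emph{spokes} $u_xv_{x+c}$ of type $c\in S$.
\end{itemize}
Every connected bi-Cayley graph over $A$ has this form. The graph is connected if and only if $R\cup S\cup T$ generates $A$, and it is regular if and only if $|R|=|T|$. Interchanging the outer and inner vertices gives $B(A;T,-S,R)$; this is what we mean by ``by symmetry''. Adding $x$ to all subscripts is an automorphism, and $P+x$ denotes the image of a subgraph $P$.

The graphs $H(A;S)=B(A;\emptyset,S,\emptyset)$ are the \emph{Haar graphs}. For $a,b$ of order at least three we put $I(A;a,b)=B(A;\{\pm a\},\{0\},\{\pm b\})$. In particular $G(m,2)=I(\ZZ_m;1,2)$.

We quote three theorems. In the first, the case where $a$ or $b$ generates $A$ is due to Alspach, and the other case to Bonvicini and Pisanski.

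\begin{theorem}[\cite{Al83,BP}]\label{th:cyclic}
Let $A=\gen{a,b}$ be cyclic of order $m$, where $a$ and $b$ have order at least three. Then $I(A;a,b)$ is hamiltonian, unless $m\equiv5\pmod6$ and either $b=\pm2a$ or $a=\pm2b$.
\end{theorem}

In the exceptional case $\gen a=\gen b=A$, and the graph is isomorphic to $G(m,2)$.

\begin{theorem}[{\cite[Theorem 4.2]{AL}}]\label{th:AL}
If $m\equiv5\pmod6$, then any two non-adjacent vertices of $G(m,2)$ are the ends of a Hamilton path.
\end{theorem}

\begin{theorem}[\cite{COQXY}; see also the appendix]\label{th:Haar}
Every connected Haar graph $H(A;S)$ over an abelian group with $|A|\ge2$ is hamiltonian.
\end{theorem}

A cycle \emph{covers} a set $X\subseteq A$ if its vertex set is $\{u_x,v_x:x\in X\}$. Counting degrees shows that such a cycle has equally many outer and inner edges. The next lemma is a variant of the second construction in \cite{BPZ2}.

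\begin{lemma}\label{lem:ext}
Let $G=B(A;R,S,T)$ be connected, and let $A_0$ be a subgroup containing $S$. If some cycle with at least two outer edges covers $A_0$, then $G$ is hamiltonian.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the cycle, and suppose that $A_0\ne A$. Since $\Gamma$ also has two inner edges, we may assume by symmetry that some $a\in R$ has order $k\ge2$ modulo $A_0$. Choose distinct outer edges $e_0,e_1$ of $\Gamma$. For $j=0,\dots,k-2$, let $e=e_{j\bmod2}$. Delete $e+ja$ and $e+(j+1)a$, and join their corresponding ends by edges of type $a$. This merges the cycles $\Gamma+ja$, $0\le j<k$, into a cycle covering $\gen{A_0,a}$, with at least two outer edges. Repeat until $A$ is covered.
\end{proof}

We also need an instance of the Factor Group Lemma \cite{WG}.

\begin{lemma}\label{lem:stair}
Let $a\in R$, $b\in T$, $d=\ord(a+b)$ and $g=|\gen{a,b}|/d$. If $g\ge2$ and $\gcd(g-1,d)=1$, then some cycle covers $\gen{a,b}$.
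\end{lemma}

\begin{proof}
Let $N=\gen{a+b}$. The path
\[
u_0,u_a,\dots,u_{(g-1)a},v_{(g-1)a},v_{(g-1)a+b},\dots,v_{(g-1)(a+b)}
\]
has exactly one outer and one inner vertex over each coset of $N$ in $\gen{a,b}$. Its last vertex is adjacent to the first vertex of its translate by $(g-1)(a+b)$. This element generates $N$, so the $d$ translates join into one cycle.
\end{proof}

\section{Hamilton cycles in $I$-graphs over non-cyclic groups}\label{sec:I}

\begin{theorem}\label{th:I}
Let $A=\gen{a,b}$ be a non-cyclic finite abelian group, where $a$ and $b$ have order at least three. Then $I(A;a,b)$ is hamiltonian.
\end{theorem}

As in \cite{BP}, we view the rims as the horizontal and vertical lines of a toroidal grid. Write $(i,j)$ for $ia+jb$, with $a$ pointing right and $b$ pointing up. The outer rim consists of $k=[A:\gen a]$ cycles, the \emph{rows}. The inner rim consists of $\ell=[A:\gen b]$ cycles, the \emph{columns}. The vertex $u_{(i,j)}$ lies in row $j$ (modulo $k$), and $v_{(i,j)}$ lies in column $i$ (modulo $\ell$). With $\nu=|\gen a\cap\gen b|$ we have
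\[
\ord(a)=\ell\nu,\qquad \ord(b)=k\nu .
\]
Since $A$ has a quotient $\ZZ_p\times\ZZ_p$ for some prime $p$, we have $\gcd(k,\ell)>1$. Rows and columns are both called \emph{lines}.

Let $h(i,j)$ be the edge $u_{(i,j)}u_{(i+1,j)}$. The \emph{square} $Q(i,j)$ has \emph{corners} $(i,j)$, $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$. Its \emph{sides} are $h(i,j)$, $h(i,j+1)$ and the two inner edges between its corners. The sides alternate with the spokes at the corners on an 8-cycle. \emph{Switching} the square means replacing its four sides by these four spokes. If the sides lie on four disjoint cycles, switching merges these cycles into one.

We consider cycles $\Gamma$ whose vertex set is a union of lines. These lines \emph{belong} to $\Gamma$, and the others are \emph{new}. If column $i$ is new and row $j$ belongs to $\Gamma$, then $\Gamma$ contains both outer edges at $u_{(i,j)}$.

Suppose that columns $i$ and $i+1$ are new. To \emph{fold} two edges $h(i,j)$ and $h(i,j')$ is to replace them by a path joining their left ends and a path joining their right ends. There are two ways to absorb both columns by folding.
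\begin{itemize}
\item[(F1)] Switching $Q(i,j)$ folds $h(i,j)$ with $h(i,j+1)$.
\item[(F2)] Switching two squares $Q(i,j)$ and $Q(i,j')$ with no common corner folds $h(i,j+1)$ with $h(i,j')$, and $h(i,j'+1)$ with $h(i,j)$.
\end{itemize}
Folding edges of two disjoint cycles merges the cycles. Folding two edges that one cycle traverses in the same direction leaves one cycle. The latter fact gives the next lemma.

\begin{lemma}\label{lem:two}
Suppose that two distinct columns $i$, $i+1$ are new, and that $\Gamma$ traverses $h(i,j)$ and $h(i,j+1)$ in the same direction. Then switching $Q(i,j)$ extends $\Gamma$ over these columns.
\end{lemma}

Four columns can be absorbed with no condition on directions.

\begin{lemma}\label{lem:four}
Suppose that four distinct columns $i,\dots,i+3$ are new, and that rows $0,1,2$ (not necessarily distinct) belong to $\Gamma$. Then switching either $Q(i,0)$ and $Q(i+2,1)$, or $Q(i,1)$ and $Q(i+2,0)$, extends $\Gamma$ over these columns.
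\end{lemma}

\begin{proof}
For $t=0,1,2$, the cycle $\Gamma$ contains the outer path of length three from $l_t=u_{(i,t)}$ to $r_t=u_{(i+3,t)}$. These paths are disjoint because $\ord(b)\ge3$. The rest of $\Gamma$ consists of three paths, which define a perfect matching $M$ on the six ends. No pair $l_tr_t$ lies in $M$, since $\Gamma$ is a single cycle.

By (F1), the two choices replace the three outer paths by paths joining the pairs in
\[
M_1=\{l_0l_1,\ l_2r_0,\ r_1r_2\}\qquad\text{and}\qquad M_2=\{l_1l_2,\ r_0r_1,\ r_2l_0\},
\]
respectively. Two perfect matchings on six points form a single cycle exactly when they are disjoint. Now $M_1\cup M_2$ is the hexagon $l_0l_1l_2r_0r_1r_2$. If $M$ met both $M_1$ and $M_2$, it would contain two opposite sides of this hexagon. Its third pair would then be some $l_tr_t$, a contradiction.
\end{proof}

By symmetry, both lemmas also hold with rows and columns interchanged.

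\begin{proof}[Proof of Theorem~\ref{th:I}]
By Lemma~\ref{lem:four}, it suffices to find a cycle whose lines are all the rows and the columns $0,\dots,s-1$, for some $s\le\ell$ with $s\equiv\ell\pmod4$. By symmetry we may assume one of the following: $k$ and $\ell$ are even and $k\ge\ell$; or $k$ is odd and $\ell$ is even; or both are odd and $k\le\ell$.

\medskip\noindent
\textbf{Case 1: $k$ and $\ell$ are even, and $k\ge\ell$.}
Put $n=\ord(b)$, an even number. Write $\ell a=tb$. Then $k$ divides $t$, so $t$ is even. For $j\in\ZZ_n$, let $P_j$ be the outer path running right from $u_{(1,j)}$ to $u_{(\ell,j)}=u_{(0,j+t)}$. These paths partition the outer vertices.

For even $j$, join the left ends of $P_j$ and $P_{j+1}$ through $v_{(1,j)}v_{(1,j+1)}$. For odd $j$, join their right ends through $v_{(0,j+t)}v_{(0,j+t+1)}$. The result is a cycle $\Gamma$ on all the rows and the columns $0,1$. It traverses $P_0,P_1,\dots,P_{n-1}$ in this order, in alternating directions. This settles $\ell\equiv2\pmod4$.

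Let $\ell\equiv0\pmod4$. If $n=4$, then $k=\ell=4$ and $\nu=1$, and Lemma~\ref{lem:stair} applies with $d=g=4$. If $n\ge6$, switch $Q(2,0)$ and $Q(2,3)$. Write $h(2,j)=l_jr_j$, with $l_j$ the left end. Deleting these edges for $j=0,1,3,4$ cuts $\Gamma$ into paths with ends $l_0l_1$, $r_1l_3$, $r_3r_4$ and $l_4r_0$. By (F2), the added paths have ends $l_1l_3$, $r_1r_3$, $r_4r_0$ and $l_4l_0$. Together they form the single cycle $l_0,l_1,l_3,r_1,r_3,r_4,r_0,l_4$, so we may take $s=4$.

\medskip\noindent
\textbf{Case 2: $k$ is odd and $\ell$ is even, or both are odd and $5\le k\le\ell$.}
Here $k\ge3$ and $\ell\ge5$, because $\gcd(k,\ell)\ge3$. An \emph{$(r,s)$-cycle}, where $r\le k$ and $s\le\ell$, is a cycle whose lines are the rows $0,\dots,r-1$ and the columns $0,\dots,s-1$, and whose spokes all lie at points $(i,j)$ with $0\le i<s$ and $0\le j<r$. As long as the parameters stay within $k$ and $\ell$, we have the following constructions.
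\begin{itemize}
\item Switching $Q(0,0)$ and then $Q(2,1)$ merges four cycles each time, and gives a $(3,4)$-cycle.
\item This cycle contains the subpath $v_{(2,0)},v_{(2,1)},u_{(2,1)},u_{(1,1)},v_{(1,1)},v_{(1,2)}$, and it misses only one edge of each column. So it traverses columns $1$ and $2$ in the same direction. By Lemma~\ref{lem:two} for rows, switching $Q(1,3)$ gives a $(5,4)$-cycle.
\item Switching $Q(s-1,r)$ merges an $(r,s)$-cycle with three new lines into an $(r+2,s+1)$-cycle. This gives a $(5,5)$-cycle and a $(7,5)$-cycle.
\item Lemma~\ref{lem:four} for rows turns an $(r,s)$-cycle with $s\ge3$ into an $(r+4,s)$-cycle.
\end{itemize}
Hence there is a $(k,s)$-cycle $\Gamma$, where $s=4$ if $\ell$ is even and $s=5$ if $\ell$ is odd. We are done if $s\equiv\ell\pmod4$.

Otherwise the columns $s$ and $s+1$ are new. The part of row $0$ running right from $u_{(s-1,0)}$ to $u_{(0,0)}$ is a subpath of $\Gamma$, and it contains both $h(s,0)$ and $h(s,k)$. So these two edges are traversed in the same direction. Since $k$ is odd, the directions of $h(s,0),h(s,1),\dots,h(s,k)$ cannot alternate. Lemma~\ref{lem:two} now adds the columns $s$ and $s+1$, as required.

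\medskip\noindent
\textbf{Case 3: $k=3$ and $\ell$ is odd.}
Then $3$ divides $\ell$. If $\nu=1$, Lemma~\ref{lem:stair} applies with $d=\ell$ and $g=3$. If $\nu=2$ and $\ell=3$, then $3a=3b$, and Lemma~\ref{lem:stair} applies to $a$ and $-b$ with $d=3$ and $g=6$.

In the remaining cases $\ord(b)\ge6$, and we switch $Q(0,0)$ and $Q(1,3)$. Each of these squares has its lower side in row $0$ and its upper side in row $1$. The rows $0,1$ and the columns $0,1,2$ turn into two cycles:
\[
X:\ (0,0),(0,1),(2,4),(2,3),\qquad\qquad Y:\ (1,1),(1,3),(1,0),(1,4).
\]
Here and below, a cycle is given by its list of corners. Consecutive corners are joined alternately along a column and along a row, starting with a column.

Suppose that $\ell>3$. Then $h(3,1)$ lies on $Y$, the edges $h(3,4)$ and $h(5,4)$ lie on $X$, and $h(3,2)$, $h(3,5)$, $h(5,5)$ lie on row $2$. If $\ell\equiv1\pmod4$, switch $Q(3,1)$ and $Q(3,4)$. By (F2), one fold merges row $2$ with $X$, and the other merges the result with $Y$. So we may take $s=5$. If $\ell\equiv3\pmod4$, switch $Q(3,1)$ and then $Q(5,4)$. Each switch merges four cycles, so we may take $s=7$.

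Finally, let $\ell=3$ and $\nu\ge3$, so that $\ord(b)\ge9$. Switch $Q(1,7)$ as well. Row $1$ now misses three edges, which can occur on it in two cyclic orders. If the order from left to right is $h(0,1),h(1,4),h(1,7)$, we obtain
\[
(0,0),(0,1),(2,7),(2,4),(1,7),(1,4),(1,1),(1,3),(1,0),(1,8),(2,8),(2,3).
\]
For the other order we obtain
\[
(0,0),(0,1),(2,4),(2,7),(1,4),(1,7),(1,1),(1,3),(1,0),(1,8),(2,8),(2,3).
\]
Each list contains all twelve corners, so each is a Hamilton cycle.
\end{proof}

\section{Hamilton cycles in bi-Cayley graphs}\label{sec:main}

Throughout this section, $G=B(A;R,S,T)$ is connected, and either $|R|=|T|$ or $|R|,|T|\ge2$.

\subsection{One spoke at each vertex}

\begin{proposition}\label{prop:one}
If $S=\{0\}$, then $G$ is hamiltonian, unless it is $K_2$ or $G(m,2)$ with $m\equiv5\pmod6$.
\end{proposition}

\begin{proof}
If $|R|=|T|\le1$, then $G$ is $K_2$ or a cycle. So let $|R|,|T|\ge2$. Every outer vertex of a cycle is incident with an outer edge of that cycle. By Lemma~\ref{lem:ext}, it is therefore enough to cover a subgroup of order at least three.

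\medskip\noindent
\textbf{Case 1: $R$ or $T$ consists of involutions.}
By symmetry, let this be $T$, and take $a\in R$. Suppose that $\ord(a)$ is even. Since $\gen a$ has only one involution, there is $b\in T\setminus\gen a$, and Lemma~\ref{lem:stair} applies with $g=2$.

Suppose that $n=\ord(a)$ is odd. Take distinct $b,b'\in T$, so that $\gen{a,b,b'}=\gen a\times\gen{b,b'}$. The inner edges of types $b$ and $b'$ form 4-cycles. Hence, over this subgroup, the spokes and the edges of types $\pm a,b,b'$ form a copy of $I(\ZZ_n\times\ZZ_4;(1,0),(0,1))$. This graph is hamiltonian by Theorem~\ref{th:cyclic}.

\medskip\noindent
\textbf{Case 2: there are $a\in R$ and $b\in T$ of order at least three.}
By Theorems~\ref{th:cyclic} and~\ref{th:I}, we may assume that every such pair is exceptional in the sense of Theorem~\ref{th:cyclic}. Fix one pair, and let $A_0=\gen a=\gen b$ and $I_0=I(A_0;a,b)\cong G(m,2)$. If $R=\{\pm a\}$ and $T=\{\pm b\}$, then $G=I_0$. Otherwise we may assume by symmetry that there is $c\in R\setminus\{\pm a\}$.

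If $c\in A_0$, then Theorem~\ref{th:AL} gives a Hamilton path of $I_0$ from $u_0$ to $u_c$, and the edge $u_0u_c$ closes it. If $c\notin A_0$, then $c$ is an involution, since otherwise the pair $c,b$ would be exceptional and $\gen c=\gen b$. Take a Hamilton path $P$ of $I_0$ from $u_0$ to $u_{2a}$. Two edges of type $c$ join $P$ and $P+c$ into a cycle covering $\gen{A_0,c}$.
\end{proof}

\subsection{At least two spokes at each vertex}

Put $K=\gen S$ and $n=|K|\ge2$. If $K=A$, then $G$ is hamiltonian by Theorem~\ref{th:Haar}. So we assume that $K\ne A$. Then $R$ and $T$ are both non-empty.

\begin{proposition}\label{prop:n2}
If $n=2$, then $G$ is hamiltonian.
\end{proposition}

\begin{proof}
Write $S=\{0,c\}$ and $A'=\gen{R\cup T}$, and apply Proposition~\ref{prop:one} to $G'=B(A';R,\{0\},T)$. If $A'=A$, then $|A'|$ is even, so $G'$ is a hamiltonian spanning subgraph of $G$.

Otherwise $A=A'\times\gen c$. For some $x,y\in A'$, the graph $G'$ has a Hamilton path $P$ from $u_x$ to $v_y$ and a Hamilton path $P'$ from $v_x$ to $u_y$. Indeed, if $G'$ is hamiltonian, delete a spoke from a Hamilton cycle and let $x=y$. If it is not, take $x\ne y$ and use Theorem~\ref{th:AL}. Two spokes of type $c$ join $P$ and $P'+c$ into a Hamilton cycle of $G$.
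\end{proof}

From now on $n\ge3$. The components of $H(A;S)$ are called \emph{blocks}, and we identify them with the elements of $A/K$. By Theorem~\ref{th:Haar}, the block $0$ has a Hamilton cycle $C$. We use only spokes of the types that occur in $C$. Each of them lies on a translate of $C$, so
\begin{equation}\label{eq:spoke}
\text{the ends of every spoke are joined by a Hamilton path of its block.}
\end{equation}

The first construction is taken from \cite{BPZ2}.

\begin{proposition}\label{prop:chords}
\textbf{The chord construction.} If $T\subseteq K$, then $G$ is hamiltonian.
\end{proposition}

\begin{proof}
Some $a\in R$ has order $g\ge2$ modulo $K$. Orient $C$, and write $z^+$ and $z^-$ for the successor and the predecessor of a vertex $z$. Let $v$ be an inner vertex of $C$ and let $w$ be an inner neighbour of $v$. Deleting $vv^+$ and $ww^+$ and adding $vw$ turns $C$ into a path $P$ with outer ends $v^+$ and $w^+$. If $g=2$, join $P$ to $P+a$ by two edges of type $a$.

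If $g\ge3$, then $|R|\ge2$ and hence $|T|\ge2$. So we may choose inner neighbours $w,w'$ of $v$ such that $v,w,w'$ occur on $C$ in this order. Deleting $v^-v$ and $w'^-w'$ and adding $vw'$ turns $C$ into a path $P'$ with ends $v^-$ and $w'^-$. Making both changes turns $C$ into a path from $v^+$ to $v^-$ and a path, possibly trivial, from $w^+$ to $w'^-$.

Use $P$ in the block $0$, and the translates of these last two paths in the blocks $a,\dots,(g-2)a$. In the block $(g-1)a$, use the translate of $P$ if $g$ is even, and of $P'$ if $g$ is odd. Join the blocks $ja$ and $(j+1)a$ by two edges of type $a$. These are placed at the copies of $v^+,w^+$ if $j$ is even, and at the copies of $v^-,w'^-$ if $j$ is odd.

In both cases we obtain a cycle covering $\gen{K,a}$ with at least two outer edges, and Lemma~\ref{lem:ext} applies.
\end{proof}

By this proposition and symmetry, we may fix $a\in R\setminus K$ and $b\in T\setminus K$. Let $\bar A=\gen{K,a,b}/K$. By Lemma~\ref{lem:ext}, it remains to cover the blocks in $\bar A$ by a cycle with at least two outer edges.

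\begin{proposition}\label{prop:chain}
\textbf{The chain construction.} If $b\equiv\pm a\pmod K$, then $G$ is hamiltonian.
\end{proposition}

\begin{proof}
We may assume that $a-b\in K$. First we cover the blocks $0$ and $a$ by a cycle with at least two outer edges. If $a=b$, these blocks contain the prism over the even cycle $C$, and we take a Hamilton cycle of the prism that uses all its rungs.

If $a\ne b$, we use the vertical fill described in \cite{Al21}. Orient $C$ and delete the edge entering $v_x$, for every $x\in\gen{a-b}$. This leaves paths $P_x$, each running from $v_x$ to an outer vertex. Follow $P_x$, then an edge of type $a$, then $P_x+a$ backwards to $v_{x+a}$, and then the inner edge to $v_{x+a-b}$. These pieces form one cycle, with $\ord(a-b)\ge2$ outer edges.

Now let $\Gamma$ cover the blocks $0,a,\dots,ja$, where $j+3\le|\bar A|$, and let $u_xv_y$ be a spoke of $\Gamma$ in the block $ja$. Take a Hamilton cycle of the block $(j+1)a$ through $u_{x+a}v_{y+a}$, oriented from $u_{x+a}$ to $v_{y+a}$. Let $u_z$ be the successor of $v_{y+b}$ on it. Deleting $u_{x+a}v_{y+a}$ and $v_{y+b}u_z$ leaves a path between $u_{x+a}$ and $u_z$ and a path between $v_{y+a}$ and $v_{y+b}$. By \eqref{eq:spoke}, the block $(j+2)a$ has a Hamilton path from $u_{z+a}$ to $v_{y+a+b}$. Replace the edge $u_xv_y$ of $\Gamma$ by
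\[
u_x,\quad u_{x+a},\dots,u_z,\quad u_{z+a},\dots,v_{y+a+b},\quad v_{y+a},\dots,v_{y+b},\quad v_y .
\]
This adds two blocks and two outer edges, and the new cycle has a spoke in its last block.

Start from $C$ if $|\bar A|$ is odd, and from the cycle on two blocks if $|\bar A|$ is even. Repeating the step above covers $\bar A$.
\end{proof}

In the remaining cases we arrange the blocks in a grid, following \cite{BPZ2,BPZ3}. Let $\Gamma$ cover a union of blocks. The \emph{load} of a block is the number of ends of outer edges of $\Gamma$ that lie in it. Counting degrees in the block shows that this is also the number of ends of inner edges in it. Blocks not covered by $\Gamma$ have load $0$.

\begin{lemma}\label{lem:domino}
Suppose that $\Gamma$ covers the blocks $p$ and $p+a$, each with load at most two, and covers neither $p+b$ nor $p+a+b$. Then $\Gamma$ can be extended over the latter two blocks. The loads of these four blocks increase by one, and $\Gamma$ is unchanged inside all other blocks.
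\end{lemma}

\begin{proof}
An end of an outer edge is its tail in exactly one of the two orientations of $\Gamma$. So we can orient $\Gamma$ with at most two such tails in $p$ and $p+a$ together. As $n\ge3$, there is $x\in p$ such that the successors of $u_x$ and $u_{x+a}$ are both inner, say $v_y$ and $v_z$. Deleting $u_xv_y$ and $u_{x+a}v_z$ and adding $u_xu_{x+a}$ turns $\Gamma$ into a path with ends $v_y$ and $v_z$. Using \eqref{eq:spoke} in the two new blocks, close it by
\[
v_y,\quad v_{y+b},\dots,u_{x+b},\quad u_{x+a+b},\dots,v_{z+b},\quad v_z .\qedhere
\]
\end{proof}

We call this step adding a \emph{horizontal domino}. By symmetry we can also add a \emph{vertical domino} $\{p\pm a,\ p\pm a+b\}$ beside two covered blocks $p$, $p+b$ of load at most two.

If the blocks $q$, $q+a$, $q+b$, $q+a+b$ are distinct, they are covered by the following \emph{basic cycle}, in which all four loads are one. Let $P$ be a Hamilton path of $q$ from an outer to an inner vertex. Traverse $P$, then $P+b$ backwards, then $P+a+b$, and then $P+a$ backwards.

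\begin{proposition}\label{prop:rect}
\textbf{The rectangle construction.} If $a$ or $b$ does not generate $\bar A$, then $G$ is hamiltonian.
\end{proposition}

\begin{proof}
There are $r,k\ge2$ such that every element of $\bar A$ is uniquely of the form $ia+jb$ with $0\le i<r$ and $0\le j<k$. We refer to $i$ as the column and to $j$ as the row of this block.

Suppose that $r$ or $k$ is even; by symmetry, let it be $k$. Start with a basic cycle and fill the columns $0,1$ with horizontal dominoes. All loads are now at most two. Then fill each pair of rows $2j,2j+1$, from left to right, with vertical dominoes.

Suppose that $r$ and $k$ are odd. Write $C=(u,v,u',L)$, where $u,u'$ are outer, $v$ is inner, and $L$ is the rest of $C$, a path with inner ends. Let $\bar L$ be the reverse of $L$, and let a superscript $ij$ denote translation by $ia+jb$. The following cycle, an instance of the construction in \cite{BPZ2}, covers the nine blocks with $0\le i,j\le2$:
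\begin{gather*}
(u,v,u',L)^{00},\ (\bar L)^{01},\ (L,u,v,u')^{02},\ (u')^{12},\ (u',v,u,\bar L)^{22},\ (L,u)^{21},\\
(u)^{11},\ (u,v,u')^{01},\ (u')^{11},\ (u',v)^{21},\ (v,u,\bar L,u')^{20},\\
(u',L)^{10},\ (\bar L)^{11},\ (L,u,v)^{12},\ (v)^{11},\ (v,u)^{10}.
\end{gather*}
Every block other than the central one has load at most two. Extend the cycle in four stages.
\begin{enumerate}
\item Complete the rows $0,1$ with vertical dominoes.
\item Complete the columns $0,1$ with horizontal dominoes.
\item Complete column $2$ with vertical dominoes placed beside column $1$.
\item For $i=3,5,\dots,r-2$, complete the columns $i,i+1$ with horizontal dominoes.
\end{enumerate}
At each step, the two blocks to which the domino is attached have load at most two. So $\bar A$ is covered.
\end{proof}

\begin{proposition}\label{prop:helix}
\textbf{The helix construction.} If each of $a$ and $b$ generates $\bar A$, and $b\not\equiv\pm a\pmod K$, then $G$ is hamiltonian.
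\end{proposition}

\begin{proof}
Identify $\bar A$ with $\ZZ_g$ so that $a$ corresponds to $1$. Replacing $b$ by $-b$ if necessary, we may assume that $b$ corresponds to $\beta$ with $2\le\beta<g/2$. Start with a basic cycle on the blocks $\beta-2$, $\beta-1$, $2\beta-2$, $2\beta-1$. Add the vertical dominoes $\{j,j+\beta\}$ for $j=\beta-3,\dots,0$. The resulting cycle $\Gamma$ covers the blocks $0,\dots,2\beta-1$. The blocks $0$, $\beta-1$, $\beta$, $2\beta-1$ have load one, and the others have load two.

If $g$ is odd, we next absorb the single block $2\beta$. Orient $\Gamma$ so that it traverses a Hamilton path $P$ of the block $\beta-1$, from an outer to an inner vertex, and immediately afterwards $P+b$ backwards. The path $P$ has $n-1\ge2$ spokes $v_yu_x$ directed from the inner to the outer end. The block $\beta$ has load one, so we can choose such a spoke for which the successor of $u_{x+a}$ is an inner vertex $v_z$.

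Delete $v_yu_x$ and $u_{x+a}v_z$, and add $u_xu_{x+a}$. This splits $\Gamma$ into a cycle and a path from $v_z$ to $v_y$. The cycle contains $P+b$, because $\Gamma$, starting from $u_x$, traverses $P+b$ before it reaches the block $\beta$. Delete the spoke $u_{x+b}v_{y+b}$ from this cycle and add $v_yv_{y+b}$. We obtain a single path from $v_z$ to $u_{x+b}$. Using \eqref{eq:spoke} in the block $2\beta$, close it by
\[
u_{x+b},\quad u_{x+a+b},\dots,v_{z+b},\quad v_z .
\]
The loads of $\beta-1$, $\beta$, $2\beta-1$ and $2\beta$ have increased by one, so all loads are still at most two.

For either parity of $g$, we have now covered the blocks $0,\dots,j_0-1$, where $j_0\ge2\beta$ and $g-j_0$ is even. For $j=j_0,j_0+2,\dots,g-2$, attach the horizontal domino $\{j,j+1\}$ to the blocks $j-\beta$ and $j-\beta+1$. No block is used twice for attaching these dominoes, so Lemma~\ref{lem:domino} applies each time, and $\bar A$ is covered.
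\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $G=B(A;R,S,T)$. If $|S|=1$, use Proposition~\ref{prop:one}. Otherwise let $K=\gen S$. If $K=A$, use Theorem~\ref{th:Haar}. If $K\ne A$ and $|K|=2$, use Proposition~\ref{prop:n2}. Now let $K\ne A$ and $|K|\ge3$. If $R$ or $T$ lies in $K$, use Proposition~\ref{prop:chords} and symmetry. If not, choose $a\in R\setminus K$ and $b\in T\setminus K$. Then one of Propositions~\ref{prop:chain}, \ref{prop:rect} and \ref{prop:helix} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The graph $G(m,2)$ is vertex-transitive only for $m=5$ and $m=10$ \cite{FGW}, which gives (ii). A subgroup of index two acts on a Cayley graph semiregularly with two orbits, and the Petersen graph is not a Cayley graph. So (i) follows from (ii).
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{main} leaves out only the non-regular graphs that have a rim of valence $0$ or $1$. Both kinds contain infinitely many non-hamiltonian examples.

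If $T=\emptyset$, then the inner vertices form an independent set containing half of the vertices, so a Hamilton cycle can use only spokes. By Theorem~\ref{th:Haar}, the graph is then hamiltonian if and only if $\gen S=A$ and $|A|\ge2$.

For valence one, let $A=A'\times\gen b$, where $|A'|\ge3$ is odd and $b$ is an involution. Let $S=\{0\}$ and $T=\{b\}$, and let $R\subseteq A'$ generate $A'$. The inner vertices have degree two, so a Hamilton cycle would contain all $|A'|$ inner edges. These edges form a cut of odd size, so there is no Hamilton cycle. We have not classified the non-regular graphs with a rim of valence one.

\appendix
\section{A proof of Theorem~\ref{th:Haar}}

Theorem~\ref{th:Haar} is contained in the main result of \cite{COQXY}, and we claim no novelty for it. We derive it here from two earlier results on connected Haar graphs $H(A;S)$ over abelian groups. These are Cayley graphs on generalized dihedral groups, and the cubic ones are the honeycomb toroidal graphs.
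\begin{itemize}
\item[(H1)] If $|A|$ is even and $|S|\ge3$, then every outer vertex is joined to every inner vertex by a Hamilton path \cite[Theorem 1.8]{ACD}.
\item[(H2)] If $|S|=3$, then the graph is hamiltonian; see \cite[Section 4]{Al21}.
\end{itemize}

Translating $S$ only relabels the inner vertices, so any element of $S$ can be moved to $0$. We may assume that $S$ is \emph{minimal}, meaning that deleting the spokes of any one type disconnects the graph. If $|S|=2$, the graph is a cycle. By (H1) and (H2), we may therefore assume that $|A|$ is odd and $|S|\ge4$.

Let $D(S)$ be the set of $d\in A$ for which some Hamilton path joins $v_0$ to $u_d$. Translating $S$ translates $D(S)$. We prove by induction on $|S|$ that $H(A;S)$ is hamiltonian and that $D(S)+D(S)+D(S)=A$.

\medskip\noindent
\textbf{The case $|S|=4$.} Let $S=\{0,a,b,c\}$. We show that the graph is hamiltonian and that $D(S)$ contains a coset of $\gen a$. The same then holds for $\gen b$ and $\gen c$, which gives the claim.

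The spokes of types $0$ and $a$ form cycles, the \emph{fibres}, indexed by $W=A/\gen a$. Consider the digraph on $W$ with arcs $w\to w+b$ and $w\to w+c$. Each arc gives a matching from the outer vertices of one fibre to the inner vertices of the next. Let $r$ be the order of $b$ in $W$, and let $k=|W|/r$. By minimality, $r$ and $k$ are odd and at least three. Write $kc=eb$ in $W$, and choose $p\equiv e-k\pmod r$ with $0\le p<r$.

Let $[x,y]_i$ be the directed path through $xb+ic,\ (x+1)b+ic,\ \dots,\ yb+ic$, with coefficients of $b$ read modulo $r$. Define a directed path $P$ and the beginning of a directed cycle $Z$ as follows:
\[
\begin{array}{l|l|l}
 & P & Z\\ \hline
p\text{ odd} & [0,p-1]_0 & [p,-1]_0\,[-1,-2]_1\,[-2,-3]_2\\
p>0\text{ even} & [0,p-1]_0\,[p-1,-2]_1\,[-2,p-3]_2 & [p,-1]_0\,[-1,p-2]_1\,[p-2,-3]_2\\
p=0 & [-1,-1]_0\,[-1,-3]_1 & [0,-2]_0\,[-2,-2]_1\,[-2,-3]_2
\end{array}
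\]
Continue $Z$ with $[-i,-i-1]_i$ for $3\le i<k$. It closes up, because $-kb+kc=pb$ in $W$. Then $P$ and $Z$ partition $W$. The path $P$ has $p$, $r+p$ or $r$ vertices, respectively, so $Z$ has even length $t$. Moreover, $Z$ contains the $b$-predecessor of the first vertex of $P$ and the $b$-successor of its last vertex.

Let $s_1,\dots,s_t\in\{b,c\}$ be the steps of $Z$. Choose $x_0\in A$ over the first vertex of $Z$, put $x_i=x_{i-1}+s_i$, and write $x_t-x_0=\tau a$. Let $\hat A$ be the abelian group with generators $\hat a,\hat c$ and relations $\ord(a)\hat a=0$ and $t\hat c=\tau\hat a$. The map $j\hat a+i\hat c\mapsto x_i+ja$, for $0\le i<t$, identifies $H(\hat A;\{0,\hat a,\hat c\})$ with a spanning subgraph of the graph induced by the fibres over $Z$. The order $|\hat A|=t\ord(a)$ is even, so (H1) applies to this subgraph.

Start at an inner vertex $v_x$ in the first fibre over $P$. Traverse the fibres over $P$ one after another, and pass by a spoke of type $b$ to an inner vertex over $Z$. By (H1), this path can be completed to a Hamilton path ending at any prescribed outer vertex over $Z$. Hence $D(S)$ contains a coset of $\gen a$. Ending at $u_{x-b}$ gives a Hamilton cycle.

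\medskip\noindent
\textbf{The case $|S|\ge5$.} Let $c\in S\setminus\{0\}$, $S'=S\setminus\{c\}$ and $A'=\gen{S'}$. Then $S'$ is minimal for $A'$, and $k=[A:A']\ge3$. Choose Hamilton paths in the components $A',A'+c,\dots,A'+(k-1)c$ of $H(A;S')$, and concatenate them by spokes of type $c$. This shows that
\[
(k-1)c+d_1+\dots+d_k\in D(S)\qquad\text{for all } d_1,\dots,d_k\in D(S').
\]
By induction, $d_1+\dots+d_k$ takes every value in $A'$. So $D(S)$ contains the coset $-c+A'$. In particular, $v_0$ and its neighbour $u_{-c}$ are joined by a Hamilton path, and the graph is hamiltonian. Two different choices of $c$ give subgroups $A'$ whose sum is $A$. Hence $D(S)+D(S)=A$, which completes the induction.\qed

\end{document}
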